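\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\N{{\mathbb N}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Regularity of probability laws\\ by using a single mollifier}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\parindent 0pt

{\textbf{Abstract.}}
Bally and Caramellino proved that a measure has a density in an Orlicz--Sobolev space if it can be approximated, in a weak distance, by densities whose higher derivatives do not grow too fast. Their proof rests on a localization theorem for Hermite kernels. We give a short proof which uses only an ordinary mollifier, the fundamental theorem of calculus and convexity. It shows that the approximating densities themselves form a Cauchy sequence. The polynomial weights and the doubling condition of the original statement are not needed, and the constant does not depend on the Young function.

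\tableofcontents

\section{Introduction}

Malliavin calculus derives the regularity of a law $\mu$ from integration by parts formulas for $\mu$. Fournier and Printems \cite{FP} observed that one can often do with less. It may be enough to have smooth laws $\mu_n(dx)=f_n(x)dx$ which converge to $\mu$ quickly, compared with the growth of the derivatives of $f_n$. Their argument used the Fourier transform. Debussche and Romito \cite{DR} (see also \cite{Ro}) reached every dimension by means of Besov spaces.

\smallskip

The main theorem of Bally and Caramellino (\cite{BC12}, Theorem 2.3, published as \cite{BC17}, Theorem 2.6) expresses this principle in Orlicz spaces. With the notation of Section \ref{sect-results}, it says that $\mu$ has a density $p_\mu$ with
\begin{equation}
\|p_\mu\|_{q,(e)}\leq C\sum_{n=0}^\infty\Big(2^{n(q+k)}\beta_e(2^{nd})\,d_k(\mu,\mu_n)+2^{-2nm}\|f_n\|_{2m+q,2m,(e)}\Big)
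\label{I1}
\end{equation}
whenever the series converges. The proof in \cite{BC12,BC17} expands a regularization of $\mu$ in blocks of Hermite functions. It estimates the blocks by Orlicz duality and by a kernel bound taken from Petrushev and Xu \cite{PX}, and it removes the regularization by weak compactness. We know of no other proof of the full statement.

\smallskip

Our purpose is to prove (\ref{I1}) without any of these tools. Let us describe the argument in the easiest situation, where the norms are those of $L^1$ and $k=1$. If $A_\delta$ is the convolution with a bump function of width $\delta\leq 1$, then
\begin{equation}
\|f\|_1\leq\|A_\delta f\|_1+\|f-A_\delta f\|_1\leq C\delta^{-1}d_1(f,0)+\delta\|\nabla f\|_1 .
\label{I2}
\end{equation}
Take $f=f_{n+1}-f_n$ and $\delta=2^{-n}$. If $\sum_n(2^nd_1(\mu,\mu_n)+2^{-n}\|\nabla f_n\|_1)$ is finite, we see that $f_n$ converges in $L^1$, and its limit has to be the density of $\mu$.

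\smallskip

Two remarks give the general case. First, (\ref{I2}) may be applied again to its own last term. This brings in derivatives of any order, so one needs neither a frequency decomposition nor kernels with vanishing moments. Second, $d_k(f,0)$ controls $A_\delta f$ both in $L^1$ and in $L^\infty$. Convexity turns these two bounds into a bound in any Orlicz norm, with exactly the factor $\beta_e(\delta^{-d})$. The outcome is Theorem \ref{main}, which contains (\ref{I1}).

\smallskip

The ingredients are classical, and our contribution is the observation that they suffice. Inequality (\ref{I2}) is of Hardy--Landau--Littlewood type. The closest argument we know is the proof of Theorem 3.2 in Bogachev, Kosov and Zelenov \cite{BKZ}, where the same splitting is used in $L^1$ for smoothness of order at most one. Bounds in total variation under higher smoothness are given by Chae and Walker \cite{CW} and by R\'asonyi \cite{Ra}. Summing such an inequality over consecutive differences is a standard device of the real interpolation method of Lions and Peetre (see \cite{BL}, Sections 3.3 and 3.5). The link with that theory is already discussed in \cite{BC12}, and Crowell (\cite{Cr}, Proposition 5.1) uses classical interpolation to obtain a related criterion in Bessel potential spaces. For $L^p$ norms, (\ref{I1}) can also be deduced from the embedding and interpolation theorems for Besov spaces (\cite{BL}, Chapter 6). None of these results is used below.

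\smallskip

The plan is the following. Section \ref{sect-results} contains the statements, and Section \ref{sect-proof} contains the proof of the main theorem. Section \ref{sect-IBP} deals with the consequence that \cite{BC12} states in terms of integration by parts formulas. As printed it requires a correction by one derivative, so we prove the corrected version and give a counterexample to the printed one. In the Appendix we derive the balance criterion of \cite{BC12} and its partial converse.

\section{The regularity criterion}

\subsection{Notation and main results}
\label{sect-results}

Let $\N=\{0,1,\ldots\}$ and $\N_*=\N\setminus\{0\}$. We write $\mathcal{M}$ for the finite signed Borel measures on $\R^d$ and $\mathcal{M}_a$ for the absolutely continuous ones. A measure $\mu\in\mathcal{M}_a$ is identified with its density $p_\mu\in L^1$. For $k\in\N$ we put $\|g\|_{k,\infty}=\sum_{|\alpha|\leq k}\|\partial_\alpha g\|_\infty$ and
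\begin{equation*}
|\nu|_k=\sup\Big\{\Big|\int g\,d\nu\Big|:g\in C^\infty(\R^d),\ \|g\|_{k,\infty}\leq1\Big\},\qquad d_k(\mu,\nu)=|\mu-\nu|_k .
\end{equation*}

By a Young function we mean an even convex function $e:\R\to\R_+$ which vanishes exactly at $0$. The class $\mathcal{E}$ of \cite{BC12} is smaller, since strict convexity and a doubling condition are also required there. A Young function is an increasing bijection of $\R_+$ and satisfies $e(\lambda t)\leq\lambda e(t)$ for $\lambda\in[0,1]$. Hence
\begin{equation*}
\beta_e(R)=\frac{R}{e^{-1}(R)},\qquad R>0,
\end{equation*}
is non decreasing. The Orlicz space $L^e$ is the Banach space defined by the Luxemburg norm
\begin{equation*}
\|f\|_{(e)}=\inf\Big\{c>0:\int e(f(x)/c)\,dx\leq1\Big\}
\end{equation*}
(see \cite{BS}, Chapter 4, Section 8). We record two standard inequalities. Jensen's inequality and Fubini's theorem give
\begin{equation}
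\|f*\kappa\|_{(e)}\leq|\kappa|(\R^d)\,\|f\|_{(e)},\qquad\kappa\in\mathcal{M}.
\label{Jensen}
\end{equation}
Taking $t=f(x)/\|f\|_{(e)}$ in $|t|\leq1+e(t)/e(1)$ gives
\begin{equation}
\int(1+|x|)^{-l}|f(x)|\,dx\leq C_{d,l,e}\|f\|_{(e)},\qquad l>d.
\label{loc}
\end{equation}
With derivatives understood in the weak sense, the spaces $W^{j,e}$ and $W^{j,l,e}$ are defined by the norms
\begin{equation*}
\|f\|_{j,(e)}=\sum_{|\alpha|\leq j}\|\partial_\alpha f\|_{(e)}\qquad\text{and}\qquad
\|f\|_{j,l,(e)}=\sum_{|\gamma|\leq l}\sum_{|\alpha|\leq j}\|x^\gamma\partial_\alpha f\|_{(e)} .
\end{equation*}
By (\ref{loc}), convergence in $L^e$ implies convergence in $L^1_{loc}$, so $W^{j,e}$ is complete.

\smallskip

Given $q,k\in\N$ we set
\begin{equation*}
w_n=2^{n(q+k)}\beta_e(2^{nd}),\qquad n\in\N .
\end{equation*}
This sequence is positive and non decreasing. Following \cite{BC12}, for $m\in\N_*$ we define
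\begin{equation*}
\rho_{q,k,m,e}(\mu)=\inf_{(\mu_n)\subset\mathcal{M}_a}\ \sum_{n=0}^\infty\Big(w_nd_k(\mu,\mu_n)+2^{-2nm}\|p_{\mu_n}\|_{2m+q,2m,(e)}\Big)
\end{equation*}
and $\mathcal{S}_{q,k,m,e}=\{\mu\in\mathcal{M}:\rho_{q,k,m,e}(\mu)<\infty\}$. Part ii) of the next statement is the theorem of Bally and Caramellino.

\begin{theorem}
\label{main}
Let $q,k\in\N$ and let $e$ be a Young function.

i) Let $r\in\N_*$, $\mu\in\mathcal{M}$ and $\mu_n(dx)=f_n(x)dx\in\mathcal{M}_a$, $n\in\N$. Suppose that
\begin{equation*}
\sum_{n=0}^\infty t_n<\infty\qquad\text{with}\qquad t_n=w_nd_k(\mu,\mu_n)+2^{-nr}\|f_n\|_{q+r,(e)} .
\end{equation*}
Then $\mu\in\mathcal{M}_a$, $f_n\to p_\mu$ in $W^{q,e}$ and $\|p_\mu\|_{q,(e)}\leq C\sum_nt_n$, where $C$ depends only on $d,q,k,r$.

ii) For every $m\in\N_*$ one has
\begin{equation*}
\mathcal{S}_{q,k,m,e}\subset W^{q,e}\qquad\text{and}\qquad\|p_\mu\|_{q,(e)}\leq C\rho_{q,k,m,e}(\mu),
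\end{equation*}
where $W^{0,e}=L^e$ and $C$ depends only on $d,q,k,m$.
\end{theorem}

We prove it in Section \ref{sect-proof}. In applications one uses it through the following hypothesis from \cite{BC12}. Let
\begin{equation*}
M_{m,q,e}(R)=\{\nu\in\mathcal{M}_a:\|p_\nu\|_{2m+q,2m,(e)}\leq R\}
\end{equation*}
and, for $a,R>1$, let
\begin{equation*}
L_a(R)=R(\ln R)^a,\qquad
\Phi_a(R)=\frac{L_a(R)^{1+\frac{k+q}{2m}}}{R}\,\beta_e\big(L_a(R)^{\frac d{2m}}\big).
\end{equation*}

\textbf{Hypothesis $H_q(k,m,e)$.} \emph{For some $a>1$,}
\begin{equation*}
\limsup_{R\to\infty}\ \Phi_a(R)\,d_k(\mu,M_{m,q,e}(R))<\infty .
\end{equation*}

Let $B_q(k,m,e)$ be the set of the $\mu\in\mathcal{M}$ which satisfy it. The next result contains Theorem 2.4 of \cite{BC12}.

\begin{theorem}
\label{crit}
Let $q,k\in\N$, $m\in\N_*$ and let $e$ be a Young function.

i) One has $B_q(k,m,e)\subset\mathcal{S}_{q,k,m,e}\subset W^{q,e}$.

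ii) Suppose that $m>d/2$ and that $\beta_e(R)=O(R^\sigma(\ln R)^\tau)$ as $R\to\infty$, with $0\leq\sigma<\frac{2m+k+q}{d(2m-1)}$ and $\tau\geq0$. Then $W^{q+1,2m,e}\subset B_q(k,m,e)$.
\end{theorem}

\textbf{Proof}. The second inclusion in i) is Theorem \ref{main}. The first one is checked in Section \ref{app-balance}, and ii) in Section \ref{app-converse}. $\square$

\medskip

\textbf{Example 1.} \emph{For $e(t)=|t|^p$ one has $L^e=L^p$ and $w_n=2^{n(q+k+d(1-1/p))}$. The value $p=1$ is allowed here, although it is not in the class $\mathcal{E}$. It gives $w_n=2^{n(q+k)}$, which involves neither the dimension nor a logarithmic correction.}

\medskip

\textbf{Example 2.} \emph{For $e(t)=(1+|t|)\ln(1+|t|)$ one has $\beta_e(R)\sim\ln R$, so $w_n$ is of order $n2^{n(q+k)}$. This space is not reflexive, although $e$ is doubling, so the compactness step of \cite{BC12} needs an additional argument in this case. The question does not arise in the proof below.}

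\subsection{Mollifiers and density estimates}
\label{sect-proof}

We fix an even probability density $\phi\in C^\infty(\R^d)$ supported in the unit ball. For $\delta\in(0,1]$ we put $\phi_\delta(x)=\delta^{-d}\phi(x/\delta)$ and $A_\delta f=f*\phi_\delta$. In this section $C$ depends only on $d$ and on the integers $j,k,q,r$.

\begin{lemma}
\label{moll}
Let $j,k\in\N$ and $\delta\in(0,1]$. Then
\begin{align}
\|f-A_\delta f\|_{j,(e)}&\leq d\,\delta\,\|f\|_{j+1,(e)},&&f\in W^{j+1,e},\label{M1}\\
\|A_\delta f\|_{j,(e)}&\leq C\delta^{-j-k}\beta_e(\delta^{-d})\,|f|_k,&&f\in L^1.\label{M2}
\end{align}
\end{lemma}

\textbf{Proof}. The fundamental theorem of calculus gives
\begin{equation}
f(x)-A_\delta f(x)=\sum_{i=1}^d\int_0^1\!\int\partial_if(x-ty)\,y_i\,\phi_\delta(y)\,dy\,dt
\label{FTC}
\end{equation}
for smooth $f$, and hence almost everywhere for $f\in W^{1,1}_{loc}$. The $i$-th term is the convolution of $\partial_if$ with a measure of total variation at most $\delta$. So (\ref{Jensen}) yields $\|f-A_\delta f\|_{(e)}\leq\delta\sum_i\|\partial_if\|_{(e)}$. Applying this to each $\partial_\alpha f$, $|\alpha|\leq j$, we obtain (\ref{M1}).

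\smallskip

For (\ref{M2}), let $|\alpha|\leq j$, $h=\partial_\alpha\phi_\delta$ and $u=\partial_\alpha A_\delta f$. Then
\begin{equation*}
u(x)=\int h(x-y)f(y)\,dy\qquad\text{and}\qquad\|u\|_1=\int g(y)f(y)\,dy,
\end{equation*}
where $g(y)=\int\mathrm{sgn}(u(x))\,h(x-y)\,dx$. Both $h(x-\cdot)$ and $g$ are smooth test functions, and by scaling
\begin{equation*}
\|h(x-\cdot)\|_{k,\infty}\leq C\delta^{-j-k-d},\qquad
\|g\|_{k,\infty}\leq\sum_{|\gamma|\leq k}\|\partial_\gamma h\|_1\leq C\delta^{-j-k}.
\end{equation*}
Thus $\|u\|_1\leq M$ and $\|u\|_\infty\leq MR$, with $M=C\delta^{-j-k}|f|_k$ and $R=\delta^{-d}$. It remains to note that
\begin{equation}
\|u\|_1\leq M\quad\text{and}\quad\|u\|_\infty\leq MR\qquad\Longrightarrow\qquad\|u\|_{(e)}\leq M\beta_e(R).
\label{convex}
\end{equation}
Indeed, we may assume $M>0$, and then convexity gives
\begin{equation*}
\int e\Big(\frac{u}{M\beta_e(R)}\Big)dx=\int e\Big(\frac{|u|}{MR}\,e^{-1}(R)\Big)dx\leq\int\frac{|u|}{MR}\,R\,dx\leq1.\qquad\square
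\end{equation*}

\begin{proposition}
\label{ineq}
Let $q,k\in\N$, $r\in\N_*$ and $f\in L^1\cap W^{q+r,e}$. For every $\delta\in(0,1]$,
\begin{equation}
\|f\|_{q,(e)}\leq C\Big(\delta^{-q-k}\beta_e(\delta^{-d})\,|f|_k+\delta^r\|f\|_{q+r,(e)}\Big).
\label{key}
\end{equation}
\end{proposition}

\textbf{Proof}. Put $a_j=\delta^j\|f\|_{j,(e)}$ and $b=\delta^{-k}\beta_e(\delta^{-d})|f|_k$. Since $f=A_\delta f+(f-A_\delta f)$, Lemma \ref{moll} gives
\begin{equation*}
a_j\leq Cb+d\,a_{j+1},\qquad j=q,\ldots,q+r-1 .
\end{equation*}
Therefore $a_q\leq Cb+d^ra_{q+r}$, and we divide by $\delta^q$. $\square$

\medskip

\textbf{Proof of Theorem \ref{main}.} i) We use (\ref{key}) with $f=f_{n+1}-f_n$ and $\delta=2^{-n}$. Since $|f|_k\leq d_k(\mu,\mu_n)+d_k(\mu,\mu_{n+1})$ and $w_n\leq w_{n+1}$, we get
\begin{equation*}
\|f_{n+1}-f_n\|_{q,(e)}\leq C(t_n+2^rt_{n+1}).
\end{equation*}
Moreover $\|f_0\|_{q,(e)}\leq t_0$. So $f_n$ converges in $W^{q,e}$ to some $p$ with $\|p\|_{q,(e)}\leq C\sum_nt_n$. The convergence also holds in $L^1_{loc}$, and $d_k(\mu,\mu_n)\leq t_n/w_0\to0$. Hence
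\begin{equation*}
\int g\,d\mu=\lim_n\int gf_n\,dx=\int gp\,dx\qquad\text{for every }g\in C_c^\infty(\R^d),
\end{equation*}
which means that $\mu(dx)=p(x)dx$.

\smallskip

ii) Apply i) with $r=2m$, use $\|f_n\|_{2m+q,(e)}\leq\|f_n\|_{2m+q,2m,(e)}$, and take the infimum over the sequences $(\mu_n)$. $\square$

\subsection{Integration by parts formulas}
\label{sect-IBP}

This section concerns a way of checking the hypothesis of Theorem \ref{main} when the densities $f_n$ are not explicit. We fix $P>d$ and denote by $P_*$ its conjugate exponent. Let $\nu\in\mathcal{M}_a$ be positive. An integration by parts formula of index $\alpha$ for $\nu$ is an identity $\partial_\alpha p_\nu=\theta_\alpha p_\nu$, in the weak sense, with $\theta_\alpha\in L^P(\nu)$. In particular $\theta_0=1$. We set
\begin{equation*}
T_j(\nu)=\sum_{|\alpha|\leq j}\|\theta_\alpha\|_{L^P(\nu)},\qquad
c_{j,P}(\nu)=T_1(\nu)^{\frac{d-1}{1-d/P}}\,T_j(\nu),
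\end{equation*}
with the value $+\infty$ if one of the required formulas does not hold.

\smallskip

The following estimate uses the Riesz transform argument of \cite{BC11}, which develops an idea of Malliavin and Thalmaier.

\begin{lemma}
\label{Riesz}
Let $N\in\N$ and let $\nu\in\mathcal{M}_a$ be positive, with $1/K\leq\nu(\R^d)\leq K$. Then $\|p_\nu\|_{N,(e)}\leq Cc_{N+1,P}(\nu)$, where $C$ depends only on $d,P,N,K,e$.
\end{lemma}

\textbf{Proof}. We may assume that $T_{N+1}(\nu)<\infty$. Let $v=A_\delta p_\nu$, $H=\|v\|_\infty\in(0,\infty)$ and $|\alpha|\leq N$. The function $\partial_\alpha v$ vanishes at infinity. Integrating along the half lines which start from $x$ and averaging over their directions, we get
\begin{equation*}
|\partial_\alpha v(x)|\leq C\int|x-y|^{1-d}|\nabla\partial_\alpha v(y)|\,dy .
\end{equation*}
For $|\gamma|\leq N+1$, H\"older's inequality gives
\begin{equation*}
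|\partial_\gamma v|=|A_\delta(\theta_\gamma p_\nu)|\leq\big(A_\delta(|\theta_\gamma|^Pp_\nu)\big)^{1/P}v^{1/P_*}.
\end{equation*}
Put $s=(d-1)P_*$, so that $s<d$. A second use of H\"older's inequality yields
\begin{equation*}
|\partial_\alpha v(x)|\leq CT_{|\alpha|+1}(\nu)\Big(\int|x-y|^{-s}v(y)\,dy\Big)^{1/P_*}\leq CT_{|\alpha|+1}(\nu)\,H^{1-1/d}.
\end{equation*}
In the last step we used $v\leq H$ on $\{|x-y|\leq H^{-1/d}\}$ and $\int v\leq K$ on the complement. The case $\alpha=0$ shows that $H^{1/d}\leq CT_1(\nu)$. Substituting this bound and letting $\delta\to0$, we find
\begin{equation*}
\|\partial_\alpha p_\nu\|_\infty\leq CT_1(\nu)^{d-1}T_{N+1}(\nu).
\end{equation*}
Also $\|\partial_\alpha p_\nu\|_1=\|\theta_\alpha\|_{L^1(\nu)}\leq CT_{N+1}(\nu)$. Since $T_1(\nu)\geq K^{-1/P}$, both bounds are at most $Cc_{N+1,P}(\nu)$. We conclude by (\ref{convex}) with $R=1$. $\square$

\begin{theorem}
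\label{IBP}
Let $q,k\in\N$, $m\in\N_*$, let $e$ be a Young function and let $\mu\in\mathcal{M}$ be positive. Suppose that $H_q(k,m,e)$ holds with $M_{m,q,e}(R)$ replaced by
\begin{equation*}
\{\nu\in\mathcal{M}_a:\nu\geq0,\ c_{2m+q+1,P}(\nu)\leq R\}.
\end{equation*}
Then $\mu$ has a density in $W^{q,e}$.
\end{theorem}

\textbf{Proof}. We may assume $\mu\neq0$. For large $n$, Lemma \ref{balance} provides positive measures $\mu_n\in\mathcal{M}_a$ with
\begin{equation*}
c_{2m+q+1,P}(\mu_n)\leq n^{-a}2^{2nm}\qquad\text{and}\qquad w_nd_k(\mu,\mu_n)\leq Cn^{-a}.
\end{equation*}
The test function $1$ shows that $\mu_n(\R^d)\to\mu(\R^d)>0$. So Lemma \ref{Riesz} gives $2^{-2nm}\|p_{\mu_n}\|_{2m+q,(e)}\leq Cn^{-a}$ for large $n$. We take $\mu_n=0$ for the other values of $n$ and apply Theorem \ref{main} i) with $r=2m$. $\square$

\begin{remark}
Theorem 2.17 of \cite{BC12} takes $P=2(d+1)$ and has, in place of $c_{2m+q+1,P}(\nu)$, the product of $c_{2m+q,P}(\nu)$ and the square root of a moment of $\nu$. Theorem \ref{IBP} needs no moment. However, the index cannot be lowered to $2m+q$, even if all moments are bounded.

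Take $d=m=1$, $q=k=0$, $P=4$ and $e(t)=t^2$. Then $c_{2,4}=T_2$ and $\Phi_a(R)=R^{1/4}(\ln R)^{5a/4}$. For $0\leq\varepsilon\leq1$ let
\begin{equation*}
p_\varepsilon(x)=(x^2+\varepsilon^2)^{-1/4}\exp(-x^2).
\end{equation*}
Each moment of $p_\varepsilon$ is bounded by that of $p_0$. For $\varepsilon>0$ and $j\leq2$ one has $|p_\varepsilon^{(j)}/p_\varepsilon|\leq C((x^2+\varepsilon^2)^{-1}+1+x^2)$. The substitution $x=\varepsilon y$ then gives
\begin{equation*}
T_2(p_\varepsilon)^4\leq C+C\int(x^2+\varepsilon^2)^{-17/4}dx\leq C\varepsilon^{-15/2},\qquad
\|p_0-p_\varepsilon\|_1\leq C\varepsilon^{1/2}.
\end{equation*}
So at level $R=C\varepsilon^{-15/8}$ the approximation error is $O(R^{-4/15})$. Since $4/15>1/4$, the measure $p_0(x)dx$ satisfies the printed hypothesis. Yet $p_0\notin L^2$.
\end{remark}

\section{Appendix}

\subsection{The balance}
\label{app-balance}

The choice of levels in the next lemma is the one made in \cite{BC12}.

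\begin{lemma}
\label{balance}
Let $M(R)$, $R>1$, be subsets of $\mathcal{M}$ and suppose that $\limsup_{R\to\infty}\Phi_a(R)d_k(\mu,M(R))<\infty$ for some $a>1$. Then there is a constant $C$ such that, for all large $n$, one can find $\mu_n\in M(n^{-a}2^{2nm})$ with $w_nd_k(\mu,\mu_n)\leq Cn^{-a}$.
\end{lemma}

\textbf{Proof}. Let $R_n=n^{-a}2^{2nm}$. Since $2m\ln2>1$, for large $n$ we have $\ln R_n\geq n$, and so $L_a(R_n)\geq2^{2nm}$. As $\beta_e$ is non decreasing,
\begin{equation*}
\Phi_a(R_n)=(\ln R_n)^aL_a(R_n)^{\frac{k+q}{2m}}\beta_e\big(L_a(R_n)^{\frac d{2m}}\big)\geq n^aw_n .
\end{equation*}
Hence $n^aw_nd_k(\mu,M(R_n))<C$ for some $C$ and all large $n$. $\square$

\medskip

\textbf{Proof of the first inclusion in Theorem \ref{crit} i).} We apply the lemma to $M_{m,q,e}(R)$ and take $\mu_n=0$ for the remaining $n$. The general term of the series defining $\rho_{q,k,m,e}(\mu)$ is then $O(n^{-a})$. $\square$

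\subsection{Iterated mollifiers}
\label{app-converse}

For the converse inclusion we replace the super kernels of \cite{BC12} by the operators $I-(I-A_\delta)^N$. These are the iterated Boolean sums of approximation theory.

\medskip

\textbf{Proof of Theorem \ref{crit} ii).} Let $f\in W^{q+1,2m,e}$. The constants may now depend on $f$ and $e$. We put $N=q+k+1$ and
\begin{equation*}
f_\delta=f-(I-A_\delta)^Nf=A_\delta\sum_{j=0}^{N-1}(I-A_\delta)^jf .
\end{equation*}

\textbf{Step 1}. Since $2m>d$, inequality (\ref{loc}) applied to $(1+|x|)^{2m}\partial_\alpha f$ shows that $\partial_\alpha f\in L^1$ for $|\alpha|\leq q+1$. In particular $f,f_\delta\in L^1$. Iterating (\ref{M1}) with the Young function $|t|$ gives $\|(I-A_\delta)^{q+1}f\|_1\leq C\delta^{q+1}$. Likewise, (\ref{FTC}) gives $\|(I-A_\delta)^kg\|_\infty\leq C\delta^k$ for smooth $g$ with $\|g\|_{k,\infty}\leq1$. As $\phi$ is even,
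\begin{equation*}
\Big|\int g\,(f-f_\delta)\,dx\Big|=\Big|\int(I-A_\delta)^kg\cdot(I-A_\delta)^{q+1}f\,dx\Big|\leq C\delta^N .
\end{equation*}
Thus $d_k(f,f_\delta)\leq C\delta^N$.

\smallskip

\textbf{Step 2}. For $|y|\leq1$ one has $1+|x|\leq2(1+|x-y|)$. So, if $h$ is supported in the unit ball, (\ref{Jensen}) gives
\begin{equation*}
\|u*h\|_{q+1,2m,(e)}\leq C\|h\|_1\|u\|_{q+1,2m,(e)} .
\end{equation*}
With $h=\phi_\delta$, this shows that $\sum_{j<N}(I-A_\delta)^jf$ is bounded in $W^{q+1,2m,e}$, uniformly in $\delta$. With $h=\partial_\gamma\phi_\delta$, $|\gamma|\leq2m-1$, it then shows that $\|f_\delta\|_{2m+q,2m,(e)}\leq C_0\delta^{-(2m-1)}$ for some $C_0>0$.

\smallskip

\textbf{Step 3}. For large $R$ we choose $\delta$ such that $C_0\delta^{-(2m-1)}=R$. The two steps and the assumption on $\beta_e$ give, for some $c>0$,
\begin{equation*}
\Phi_a(R)\,d_k(f,M_{m,q,e}(R))\leq C(\ln R)^c\,R^{\frac{k+q+\sigma d}{2m}-\frac{k+q+1}{2m-1}} .
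\end{equation*}
The exponent of $R$ is negative precisely when $\sigma d(2m-1)<2m+k+q$, which is our assumption. $\square$

\end{document}
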